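\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\title{{\bf Sobolev and Besov regularity for the Beltrami equation by rescaling}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem*{known}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Ca}{\mathsf{C}}
\newcommand{\db}{\bar\partial}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\maketitle

\begin{abstract}
Cruz, Mateu and Orobitg proved that if a Beltrami coefficient lies in a Besov or Triebel-Lizorkin space $A^s_{p,q}(\C)$ with $sp>2$, then the first derivatives of every quasiregular solution lie locally in that space. We give a short proof by means of an affine change of variable, a geometric series and Weyl's lemma. The argument also gives their results for the critical Lorentz space and for domains, the latter for all $s>2/p$.
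\end{abstract}

\section{Introduction}

Let $\mu$ be measurable on an open set $U\subset\C$, with $\|\mu\|_\infty<1$. The $\mu$-quasiregular functions on $U$ are the solutions $f\in W^{1,2}_{\loc}(U)$ of the Beltrami equation
\begin{equation}\label{belt}
\db f(z)=\mu(z)\,\partial f(z),\qquad \text{a.e. } z\in U .
\end{equation}

The derivatives of $f$ are often as smooth as $\mu$. For H\"older classes this is Schauder theory \cite[Chapter 15]{AIM}. For $W^{1,p}$ it is true when $p>2$ and false when $p=2$ (see \cite{CFMOZ}). Let $A^s_{p,q}(\C)$ be a Besov space $B^s_{p,q}(\C)$ or a Triebel-Lizorkin space $F^s_{p,q}(\C)$, where throughout
\[
1<p<\infty,\qquad 1<q<\infty,\qquad sp>2 .
\]
The purpose of this note is to give a simple proof of the main theorem of Cruz, Mateu and Orobitg \cite[Theorem 1]{CMO}. They state it for $U=\C$ and compactly supported $\mu$.

\begin{theorem}\label{T1}
Let $\mu$ be locally in $A^s_{p,q}$ on $U$, with $\|\mu\|_\infty<1$. Then the first derivatives of every solution $f\in W^{1,2}_{\loc}(U)$ of \eqref{belt} are locally in $A^s_{p,q}$ on $U$.
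\end{theorem}

We write
\[
\Ca g=\frac1{\pi z}*g,\qquad Bg=-\,\mathrm{p.v.}\,\frac1{\pi z^2}*g
\]
for the Cauchy and Beurling transforms. If $\mu$ has compact support, the principal solution of \eqref{belt} is the one of the form $\phi=z+\Ca h$. Here $h=\db\phi=\mu\,\partial\phi$ has compact support, so Theorem \ref{T1} contains the following global statement \cite[Proposition 1]{CMO}.

\begin{prop}\label{P1}
If $\mu\in A^s_{p,q}(\C)$ has compact support and $\|\mu\|_\infty<1$, then $h\in A^s_{p,q}(\C)$.
\end{prop}

The proof in \cite{CMO} inverts $I-\mu B$ on $A^s_{p,q}$ by the method of Iwaniec \cite{I}. It needs bounds on the growth of the norms of $\mu^n$ and of $B^n$, the compactness of the commutator $[\mu,B]$, the homotopy invariance of the Fredholm index and the injectivity of $I-\mu B$. Stoilow's theorem then leads from the principal solution to the others. Di Plinio, Green and Wick \cite{DGW} avoid compactness in the case of $W^{1,p}$, and obtain explicit bounds, by using weighted estimates for $B$ and Muckenhoupt properties of Jacobians. Our proof needs none of these tools. Beyond basic properties of the spaces, it uses that $A^s_{p,q}$ is an algebra and that $B$ is bounded on it. Both facts are also starting points of \cite{CMO}.

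\medskip
\textsc{Sketch of the proof.} A linear change of variable makes $\mu$ vanish at a given point. Since $sp>2$, magnifying around that point and cutting off makes the whole $A^s_{p,q}$ norm of $\mu$ small. The Neumann series then converges in $A^s_{p,q}$ and produces one bilipschitz solution with the required regularity. By Weyl's lemma, every other solution is locally a power series in this one. \qed

\medskip
Freezing the coefficient and iterating is the classical route of Korn and Lichtenstein to isothermal coordinates in H\"older classes; see \cite{Ch} and \cite[Chapter II]{V}. Hill and Taylor \cite{HT}, following Malgrange, dilate almost complex structures of fractional Sobolev class in the same way. The closest work in the present scales is that of Holst, Maxwell and Tsogtgerel \cite{HMT}. They prove rescaling estimates by paraproducts and deduce interior regularity for general elliptic operators by a parametrix and a bootstrap. Our Lemma \ref{zoom} is a qualitative form of their estimate, proved directly from the definition of the norm, and factorization removes the need for a bootstrap. Factorization through Weyl's lemma is also classical; it is used in \cite{CFMOZ}, for instance.

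The proof applies as well to the critical space $I_1(L^{2,1})$ of continuous functions that vanish at infinity and have gradient in the Lorentz space $L^{2,1}(\C)$. This gives \cite[Proposition 2]{CMO}.

\begin{prop}\label{P2}
Theorem \ref{T1} and Proposition \ref{P1} hold with $I_1(L^{2,1})$ in place of $A^s_{p,q}$.
\end{prop}

Coefficients that jump across the boundary of a domain were studied in H\"older classes by Mateu, Orobitg and Verdera \cite{MOV}. For $W^{s,p}=F^s_{p,2}$ and for $B^s_{p,p}$ one has the following result.

\begin{known}[{\cite[Theorem 2]{CMO}}]
Let $2/p<s<\varepsilon<1$, let $A$ be $W^{s,p}$ or $B^s_{p,p}$, and let $\Omega$ be a bounded $\mathcal C^{1,\varepsilon}$ domain. If $\mu$ vanishes off $\overline\Omega$, $\|\mu\|_\infty<1$ and $\mu\in A(\Omega)$, then $h\in A(\Omega)$.
\end{known}

Our method gives a stronger statement.

\begin{theorem}\label{T2}
Let $A$ be $W^{s,p}$ or $B^s_{p,p}$, with $1<p<\infty$ and $sp>2$, and let $\Omega$ be a bounded domain with boundary of class $B^{s+1-1/p}_{p,p}$. Suppose that $\mu$ vanishes off $\overline\Omega$, $\|\mu\|_\infty<1$ and $\mu\in A(\Omega)$. Then the first derivatives of every solution $f\in W^{1,2}_{\loc}(\C)$ of \eqref{belt} belong to $A(\Omega)$. In particular, $h\in A(\Omega)$.
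\end{theorem}

A $\mathcal C^{1,\varepsilon}$ boundary is of this class as soon as $\varepsilon>s-1/p$. Regularity under this weaker boundary condition is due to Prats \cite{P} for $W^{s,p}$ with integer $s$, and to Astala, Prats and Saksman \cite{APS} for $s<1$. Both papers use Fredholm theory. We have not found the remaining cases in the literature. We straighten the boundary first, so that $B$ has to be studied only on half-planes. In particular, the $T(1)$ theorem on domains \cite[Theorem 3]{CMO} is neither used nor reproved here.

Section \ref{prel} lists the standard facts we need. Section \ref{plane} contains the whole proof of Theorem \ref{T1}, and that of Proposition \ref{P2}. Sections \ref{half} and \ref{dom} concern only Theorem \ref{T2}. The letter $C$ stands for constants whose value is unimportant.

\section{Preliminaries}\label{prel}

Fix a Schwartz function $\psi$ on $\C$ with $\widehat\psi=1$ on $\{|\xi|\le1\}$ and $\widehat\psi=0$ on $\{|\xi|\ge3/2\}$. Put $\psi_0=\psi$ and $\widehat\psi_j(\xi)=\widehat\psi(2^{-j}\xi)-\widehat\psi(2^{1-j}\xi)$ for $j\ge1$. The two scales are defined by the norms
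\[
\|g\|_{B^s_{p,q}}=\Big(\sum_{j\ge0}\|2^{js}\psi_j*g\|_p^q\Big)^{1/q},\qquad
\|g\|_{F^s_{p,q}}=\Big\|\Big(\sum_{j\ge0}|2^{js}\psi_j*g|^q\Big)^{1/q}\Big\|_p .
\]
Write $A=A^s_{p,q}(\C)$. By Minkowski's inequality,
\begin{equation}\label{mink}
\|\kappa*g\|_A\le\|\kappa\|_1\|g\|_A .
\end{equation}
We use four textbook facts.
\begin{itemize}
\item[(a)] $A$ is a Banach space that embeds in $L^p$ and in the bounded continuous functions, and $W^{m,p}$ embeds in $A$ for integers $m>s$ \cite[2.3.2, 2.3.3, 2.7.1]{Tr1}.
\item[(b)] $\|g_1g_2\|_A\le C\|g_1\|_A\|g_2\|_A$ \cite[4.6.4]{RS}.
\item[(c)] $A$ is invariant under invertible real affine changes of variable \cite[4.3.2]{Tr2}.
\item[(d)] $B$ is bounded on $A$. Indeed, it commutes with convolutions and is bounded on $L^p$ and on $L^p(\ell^q)$ \cite[Section 5.6]{G}.
\end{itemize}
We multiply the norm by a constant so that
\begin{equation}\label{alg}
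\|g\|_\infty\le\|g\|_A,\qquad \|g_1g_2\|_A\le\|g_1\|_A\|g_2\|_A .
\end{equation}

A function is \emph{in $A$ near $a$} if it agrees with an element of $A$ on a neighbourhood of $a$. Smooth functions have this property, and sums and products preserve it. ``Locally in $A$'' means in $A$ near every point. By a partition of unity, a compactly supported function that is locally in $A$ belongs to $A$. We fix a real $\chi\in\mathcal C^\infty_c(\{|z|<2\})$ equal to $1$ on the unit disc.

If $g\in L^p$ has compact support, then $\Ca g\in W^{1,p}_{\loc}$, $\db\Ca g=g$ and $\partial\Ca g=Bg$ \cite[Chapter 4]{AIM}. Weyl's lemma says that a distribution $H$ with $\db H=0$ is a holomorphic function. Finally, bilipschitz changes of variable preserve $W^{1,2}_{\loc}$ and obey the chain rule \cite[Theorem 2.2.2]{Z}. Hence, if $f$ solves \eqref{belt} and $\Phi$ is bilipschitz with positive Jacobian, then $f\circ\Phi$ solves the Beltrami equation with coefficient
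\begin{equation}\label{pull}
\frac{\db\Phi+(\mu\circ\Phi)\,\overline{\partial\Phi}}{\partial\Phi+(\mu\circ\Phi)\,\overline{\db\Phi}} .
\end{equation}
This quotient has modulus less than $1$ wherever $|\mu\circ\Phi|<1$ and $|\db\Phi|<|\partial\Phi|$.

\section{Reduction to a small coefficient}\label{plane}

The proof of Theorem \ref{T1} uses two lemmas, which are proved right after it. Lemma \ref{zoom} says that $\chi\, g(2^{-n}\cdot)\to0$ in $A$ if $g\in A$ and $g(0)=0$. Lemma \ref{holo} says that a holomorphic function of a function in $A$ near a point is again in $A$ near that point.

\begin{proof}[Proof of Theorem \ref{T1}]
After a translation, it is enough to assume $0\in U$ and show that $\partial f$ and $\db f$ are in $A$ near $0$.

\emph{Step 1: a small coefficient.} Let $c=\mu(0)$ and $L(z)=z-c\bar z$. By \eqref{pull}, the coefficient of $f\circ L$ is
\[
\frac{\mu-c}{1-\bar c\mu}\circ L .
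\]
By Lemma \ref{holo} and (c), it agrees near $0$ with some $g\in A$, and $g(0)=0$. Set
\[
F(z)=f(L(2^{-n}z)),\qquad \nu(z)=\chi(z)\,g(2^{-n}z).
\]
Then $\db F=\nu\,\partial F$ near $0$. Let $b\ge1$ bound the norm of $B$ on $A$. By Lemma \ref{zoom} we can fix $n$ so that $\|\nu\|_A\le 1/(4b)$.

\emph{Step 2: one good solution.} By \eqref{alg}, the series
\[
h=\nu+\nu B\nu+\nu B(\nu B\nu)+\cdots
\]
converges in $A$ and $\|h\|_A\le1/(3b)$. Thus $|h|\le1/3$ and $|Bh|\le1/3$. Moreover $h=\nu(1+Bh)$ is supported in $\{|z|<2\}$. The function $\phi=z+\Ca h$ satisfies
\[
\partial\phi=1+Bh,\qquad \db\phi=h=\nu\,\partial\phi .
\]
Since $\Ca h$ has Lipschitz constant at most $2/3$, $\phi$ is a bilipschitz map of $\C$ onto itself. On the unit disc, $\Ca h$ is the convolution of $h$ with the integrable function $\mathbf 1_{\{|z|<3\}}/(\pi z)$. So $\phi$ is in $A$ near $0$, by \eqref{mink}.

\emph{Step 3: the given solution.} The function $H=F\circ\phi^{-1}$ is in $W^{1,2}$ near $\phi(0)$. By the chain rule, almost everywhere near $0$,
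\[
0=\db F-\nu\,\partial F=(1-|\nu|^2)\;\overline{\partial\phi}\;\,(\db H)\circ\phi .
\]
The first two factors do not vanish, so $H$ is holomorphic near $\phi(0)$ by Weyl's lemma. By Lemma \ref{holo}, $H'\circ\phi$ is in $A$ near $0$. Hence so are
\[
\partial F=(H'\circ\phi)(1+Bh),\qquad \db F=(H'\circ\phi)\,h .
\]
As $f$ and $F$ differ by a linear change of variable, (c) finishes the proof.
\end{proof}

\begin{lemma}\label{zoom}
Let $g\in A$ with $g(0)=0$, and put $g_n(z)=g(2^{-n}z)$. Then $\|\chi g_n\|_A\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Let $\widehat\varphi(\xi)=\widehat\psi(\xi/2)$, $\varphi_n=4^n\varphi(2^n\cdot)$ and $v_n=g-\varphi_n*g$. Then
\[
g_n=\varphi*g_n+w_n,\qquad\text{where } w_n=v_n(2^{-n}\cdot).
\]
The $g_n$ are uniformly bounded and tend to $0$ pointwise. By dominated convergence, the same is true of each derivative $(D^\alpha\varphi)*g_n$ of the first term. Hence $\chi\,(\varphi*g_n)\to0$ in every $W^{m,p}$, and so in $A$.

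The Fourier transform of $v_n$ vanishes on $\{|\xi|<2^{n+1}\}$. Thus $\psi_j*v_n=0$ for $j\le n$, and $\psi_0*w_n=0$. For $j\ge1$ we have $\psi_j*w_n=(\psi_{j+n}*v_n)(2^{-n}\cdot)$. Shifting the index in the definition of either norm, and using \eqref{mink}, we get
\[
\|w_n\|_A=2^{-n(s-2/p)}\|v_n\|_A\le2^{-n(s-2/p)}(1+\|\varphi\|_1)\|g\|_A\longrightarrow0 .
\]
By \eqref{alg}, $\chi w_n\to0$ in $A$ too.
\end{proof}

The next argument is the familiar one from the Wiener--L\'evy theorem.

\begin{lemma}\label{holo}
If $g$ is in $A$ near $a$ and $H$ is holomorphic near $g(a)$, then $H\circ g$ is in $A$ near $a$.
\end{lemma}

\begin{proof}
We may assume that $a=0$, $g(0)=0$, $g\in A$ and $H(w)=\sum_{m\ge1}c_mw^m$. By Lemma \ref{zoom}, there is an $n$ for which $\|\chi g_n\|_A$ is less than the radius of convergence. Then $\sum_{m\ge1}c_m(\chi g_n)^m$ converges in $A$, and its sum is $H\circ g_n$ near $0$. Undo the dilation by (c).
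\end{proof}

This completes the proof of Theorem \ref{T1} and of Proposition \ref{P1}.

\begin{proof}[Proof of Proposition \ref{P2}]
The Banach space $X=I_1(L^{2,1})$ has norm equivalent to $\|\nabla g\|_{L^{2,1}}$, and $\|g\|_\infty\le C\|g\|_X$ \cite{St2}. By the Leibniz rule it is an algebra. It contains $\mathcal C_c^\infty$ and satisfies \eqref{mink} and (c). It satisfies (d) because $B$ commutes with $\nabla$ and is bounded on $L^{2,1}$. So the only part of the above proof that needs checking is Lemma \ref{zoom}. With $D_n=\{|z|<2^{1-n}\}$, the dilation invariance of $\|\nabla g\|_{L^{2,1}}$ gives
\[
\|\nabla(\chi g_n)\|_{L^{2,1}}\le C\sup_{D_n}|g|+C\|\mathbf 1_{D_n}\nabla g\|_{L^{2,1}}\longrightarrow0 .\qedhere
\]
\end{proof}

\textbf{Remark:} For $\mu$ as in Proposition \ref{P1}, one also recovers the invertibility of $I-\mu B$ on $A$. On $L^2$ this operator is invertible, since $B$ is an isometry. An element of its kernel in $A$ has compact support, so it lies in $L^2$ and vanishes. Given $v\in A$, solve $(I-\mu B)u=\mu Bv$ in $L^2$. Then $u$ has compact support and $f=\Ca u$ satisfies $\db f=\mu\,\partial f+\mu Bv$. Around any point, Step 1 turns this into $\db F=\nu\,\partial F+e$ near $0$, with $e\in A$ compactly supported. Step 3 applies to $F-\Ca(I-\nu B)^{-1}e$. Hence $u\in A$, and $(I-\mu B)(u+v)=v$.

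\section{The Beurling transform on half-planes}\label{half}

From now on $A$ is $W^{s,p}$ or $B^s_{p,p}$, and $A(\Omega)$ is the space of restrictions to $\Omega$ of elements of $A$. We need one more standard fact.
\begin{itemize}
\item[(e)] If $0<\sigma<t$, a linear operator that is bounded on $L^p(\C)$ and on $W^{t,p}(\C)$ is bounded on $W^{\sigma,p}(\C)$ and on $B^\sigma_{p,p}(\C)$, by complex and real interpolation \cite[Theorem 6.4.5]{BL}.
\end{itemize}

Let $\HH_+$ and $\HH_-$ be the upper and lower half-planes. Let $Y$ be the space of functions $g$ that agree on $\HH_\pm$ with some $g_\pm\in A$, with norm $\inf\max(\|g_+\|_A,\|g_-\|_A)$. It is the quotient of $A\times A$ by a closed ideal, so it is a Banach algebra, and it satisfies \eqref{alg}.

In the next lemma we follow the usual practice for elliptic boundary problems: tangential derivatives commute with the operator, and the equation supplies the others.

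\begin{lemma}\label{BY}
The operators $B$ and $g\mapsto\chi\,\Ca(\chi g)$ are bounded on $Y$.
\end{lemma}

\begin{proof}
Let $m\ge0$ be an integer and $g\in W^{m,p}(\C\setminus\R)$. Differentiation in $x$ creates no boundary term on $\R$, so $\partial_x^jg\in L^p(\C)$ for $j\le m$, as distributions on $\C$. Since $\db Bg=\partial g$, we have
\[
\partial_x^jBg=B(\partial_x^jg),\qquad
\partial_x^j\db^{\,l}Bg=\partial_x^j\db^{\,l-1}\partial g\quad(l\ge1).
\]
For $j+l\le m$, the restrictions of the right-hand sides to $\C\setminus\R$ are in $L^p$. As $\partial_x$ and $\db$ span the first order derivatives, $B$ is bounded on $W^{m,p}(\C\setminus\R)$. So is the second operator: $\Ca(\chi g)$ is controlled in $L^p(\{|z|<2\})$ by Young's inequality, and its first derivatives are $\chi g$ and $B(\chi g)$.

Let $T$ be either operator. Let $E_\pm$ be extension operators from $\HH_\pm$ to $\C$ that are bounded on every $W^{m,p}$, $m\ge0$ \cite[Chapter VI]{St}. For each of the four choices of signs, $g\mapsto E_\pm T(\mathbf 1_{\HH_\pm}g)$ is bounded on every $W^{m,p}(\C)$, hence on $A$ by (e). Thus $T$ is bounded on $Y$.
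\end{proof}

\begin{lemma}\label{flat}
Let $\mu\in Y$ with $|\mu_\pm(0)|<1$, and let $f$ be a $W^{1,2}$ solution of \eqref{belt} near $0$. Then $\partial f$ and $\db f$ agree near $0$ with elements of $Y$.
\end{lemma}

\begin{proof}
We repeat the proof of Theorem \ref{T1}, with one linear map for each half-plane. Put
\[
c_\pm=\mu_\pm(0),\qquad \alpha_\pm=\frac{1+c_\pm}{1-|c_\pm|^2},\qquad
L_\pm(z)=\alpha_\pm z-c_\pm\overline{\alpha_\pm z}.
\]
The maps $L_\pm$ have positive Jacobian, and they fix $\R$ pointwise because $\alpha_\pm-c_\pm\overline{\alpha_\pm}=1$. So the map $L$ equal to $L_\pm$ on $\overline{\HH_\pm}$ is bilipschitz and preserves both half-planes. By \eqref{pull}, the coefficient of $f\circ L$ on $\HH_\pm$ is, near $0$,
\[
\frac{\overline{\alpha_\pm}}{\alpha_\pm}\;\frac{\mu_\pm-c_\pm}{1-\overline{c_\pm}\,\mu_\pm}\circ L_\pm .
\]
By Lemma \ref{holo} and (c), it agrees near $0$ with some $g\in Y$ with $g_\pm(0)=0$. Define $F$ and $\nu=\chi g_n$ as in Step 1. Lemma \ref{zoom}, applied to $g_+$ and $g_-$, makes $\|\nu\|_Y$ as small as we wish.

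By Lemma \ref{BY}, Step 2 now gives $h\in Y$ and a bilipschitz solution $\phi=z+\Ca h$. Since $h=\chi\,(g_n+g_nBh)$, the same lemma shows that $\chi\phi\in Y$. So, near $0$, $\phi$ agrees on $\HH_\pm$ with some $\phi_\pm\in A$, and $\phi_\pm(0)=\phi(0)$ by continuity. Step 3 gives $F=H\circ\phi$ with $H$ holomorphic near $\phi(0)$, and $H'\circ\phi_\pm$ are in $A$ near $0$ by Lemma \ref{holo}. Hence $\partial F=(H'\circ\phi)(1+Bh)$ and $\db F=(H'\circ\phi)h$ agree near $0$ with elements of $Y$. Apply (c) on each half-plane to return to $f$.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{dom}

To straighten the boundary we use the following facts \cite[2.3.2, 2.3.8, 2.7.2]{Tr1}.
\begin{itemize}
\item[(f)] $A\subset W^{\sigma,p}$ for $\sigma<s$. For $t>1$, $\|g\|_{W^{t,p}}\approx\|g\|_{W^{t-1,p}}+\|Dg\|_{W^{t-1,p}}$, each side being finite when the other is. The same equivalence holds for $B^t_{p,p}$.
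\item[(g)] Every function in $B^{s+1-1/p}_{p,p}(\R)$ is the trace of a function in $W^{s+1,p}(\C)$, and also of one in $B^{s+1}_{p,p}(\C)$.
\end{itemize}

By a partition of unity, it suffices to show that each $a\in\overline\Omega$ has a neighbourhood $V$ such that the entries of $Df$ agree on $V\cap\Omega$ with elements of $A$. For $a\in\Omega$ this is Theorem \ref{T1}.

Let $a\in\partial\Omega$. The hypothesis on the boundary means that, after a translation and a rotation, $a=0$ and $\Omega$ coincides near $0$ with $\{x+iy:y>\gamma(x)\}$, where $\gamma\in B^{s+1-1/p}_{p,p}(\R)$ is real and $\gamma(0)=0$. By (g), (f) and a cut-off, there is a real compactly supported $G\in\mathcal C^1(\C)$ with $\nabla G\in A$ and $G(x,0)=\gamma(x)$ for small $x$. Set
\[
\Phi(x+iy)=x+i\big(My+G(x,y)\big),\qquad M=1+\|\partial_yG\|_\infty .
\]
Since $M+\partial_yG\ge1$, this is a bilipschitz $\mathcal C^1$ diffeomorphism of $\C$ with positive Jacobian. It fixes $0$, and near $0$ it carries $\HH_+$ to $\Omega$ and $\HH_-$ to $\C\setminus\overline\Omega$. The function $(M+\partial_yG)^{-1}-M^{-1}$ has compact support, so it belongs to $A$ by Lemma \ref{holo}. Therefore every entry of $D\Phi$ and of $(D\Phi)^{-1}$ is a constant plus an element of $A$. In Lemma \ref{chart} below we deduce that composition with $\Phi$ or $\Phi^{-1}$ preserves $A$.

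Let $\mu_+\in A$ extend $\mu|_\Omega$, and let $\mu_-=0$. By continuity, $|\mu_\pm(0)|<1$. Near $0$, the coefficient of $f\circ\Phi$ on $\HH_\pm$ is \eqref{pull} with $\mu_\pm$ in place of $\mu$. These two quotients have nonzero denominator and modulus less than $1$ at $0$. They are in $A$ near $0$ by Lemmas \ref{chart} and \ref{holo}. By Lemma \ref{flat}, $D(f\circ\Phi)$ agrees on $\HH_+$, near $0$, with a matrix $Q$ whose entries are in $A$. Consequently
\[
Df=\big(Q\,(D\Phi)^{-1}\big)\circ\Phi^{-1}\qquad\text{on $\Omega$, near $0$,}
\]
and the entries of the right-hand side are in $A$. It remains to prove the invariance that we have used.

\begin{lemma}\label{chart}
The map $g\mapsto g\circ\Phi$ is an isomorphism of $A$.
\end{lemma}

\begin{proof}
Multiplication by an element of $A$ is bounded on $L^p$. It is bounded on $W^{\sigma,p}$ for $2/p<\sigma<s$ by (f) and (b), and hence for all $0\le\sigma<s$ by (e). So $D\Phi$ and $(D\Phi)^{-1}$ are multipliers of these spaces.

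We claim that $g\mapsto g\circ\Phi$ is an isomorphism of $W^{t,p}$ for $0\le t<s+1$. This holds for $t=0$ and $t=1$ because $\Phi$ is bilipschitz, and then for $0<t<1$ by (e). If $1<t<s+1$ and the claim holds for $t-1$, then for $g\in W^{1,p}$ we have, by (f),
\begin{align*}
\|g\circ\Phi\|_{W^{t,p}}
&\approx\|g\circ\Phi\|_{W^{t-1,p}}+\|(Dg\circ\Phi)\,D\Phi\|_{W^{t-1,p}}\\
&\approx\|g\|_{W^{t-1,p}}+\|Dg\|_{W^{t-1,p}}\approx\|g\|_{W^{t,p}},
\end{align*}
infinite values being allowed. The claim follows by induction. Now take $s<t<s+1$ and apply (e) to the map and to its inverse.
\end{proof}

\end{document}
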